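\documentclass[a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{{\cal I}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{{\cal O}}
\renewcommand{\L}{{\cal L}}

\begin{document}

\title{Regular linear systems and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No algorithm decides whether all ample line bundles on a rational surface over a number field are regular. Regularity in polyhedral families of linear systems is undecidable already for one fixed grid of integer points in the plane.
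\end{abstract}

\section{Introduction}

Plane curves of degree $d$ with multiplicity at least $m_p$ at each point $p$ of a finite set form a linear system $\L$, whose virtual dimension is
\begin{equation}
\label{eq:vdim}
\frac{d(d+3)}{2}-\sum_p\frac{m_p(m_p+1)}{2}.
\end{equation}
On the blow-up $X$ of the points, $\L$ becomes the complete system of $L=dH-\sum m_pE_p$. If $\L$ is nonempty, its dimension exceeds \eqref{eq:vdim} by $h^1(\L)=h^1(X,L)$, and $\L$ is \emph{regular} when this excess is zero. Describing the irregular systems is the Riemann--Roch problem for $X$.

For points in general position the Harbourne--Hirschowitz conjecture predicts a simple description; in particular, all ample systems should be regular. Ro\'e \cite{Roe} proved regularity for $n\ge 4m^2$ points of multiplicity $m$. Nagata's conjecture, which is a consequence of it, has recently been proved by OpenAI \cite{OAI}, \cite{Tev}, but the conjecture itself is open from ten points on \cite{Jac}. For points in special position, Harbourne \cite{Har} solved the problem when $-K_X$ is effective, which includes all sets of at most nine points. On an arbitrary complex surface, Cutkosky and Srinivas \cite{CS}, completing work of Zariski \cite{Zar}, showed that for one effective divisor $L$ the function $h^0(nL)$ is eventually a quadratic polynomial plus a periodic function. A local analogue in several variables is studied in \cite{CHR}.

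This paper falls short of the Harbourne--Hirschowitz conjecture, and proves no new case of it. It deals with the other half of the problem, that of a given set of points, and shows that there no description like the preceding ones can exist. Our main result is the following.

\begin{Teo}
\label{thm:ample}
There is no algorithm which, given a number field $K$ and finitely many closed points of $\P^2_K$, with blow-up $X$, decides whether $H^1(X,L)=0$ for every ample line bundle $L$ on $X$.
\end{Teo}

The line bundles in this statement are those defined over $K$. In the examples, the geometric points are distinct and lie on five concurrent lines. For each single $L$ regularity is a question of linear algebra, so we deduce that it cannot be certified by testing up to a degree known in advance.

\begin{Cor}
No computable function of $K$ and the points bounds the least degree of an irregular ample system, when there is one.
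\end{Cor}

If one asks about the systems in a prescribed polyhedron, neither number fields nor varying points are needed. Let $G_e$ be the grid $\{1,\dots,e\}\times\{0,\dots,e+1\}$ in the affine plane. We identify a system based at $G_e$ with the integer vector formed by its degree and multiplicities.

\begin{Teo}
\label{thm:grid}
For every recursively enumerable set $S\subset\Z$ there are an integer $e$, a rational polyhedron $\Pi$ in the space of systems based at $G_e$, and an integral linear form $\nu$ on that space, such that:
\begin{enumerate}
\item every system in $\Pi$ is ample and nonempty, has $h^1\le 1$, and becomes regular when the points are put in general position;
\item $S=\{\nu(\L)\ |\ \L\in\Pi \text{ is irregular}\}$.
\end{enumerate}
\end{Teo}

Taking $S$ non-recursive gives one grid for which no algorithm decides, given $a\in\Z$, whether all systems in $\Pi\cap\{\nu=a\}$ are regular. In particular the irregular systems on this one rational surface are not described by finitely many linear inequalities and congruences, since Presburger arithmetic is decidable.

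\subsection{Systems on concurrent lines}

Both theorems come from one computation. Let $a_1,\dots,a_e\in\C$ be distinct, with $e\ge 5$. Let $\Lambda_i\subset\P^2$ be the line with affine equation $x=a_i$, and let $\Lambda=\sum\Lambda_i$. Consider a system $\L$ of degree $d$ whose base points are affine points of $\Lambda$, all with positive multiplicity. Write $m_{i,t}$ for the multiplicity at $(a_i,t)$, and set
$$
D_i=\sum_t m_{i,t},\qquad \delta_i=D_i-(d-e+3),\qquad Q_i(s)=\prod_t(1-ts)^{m_{i,t}}.
$$

\begin{Def}
\label{def:adj}
$\L$ is \emph{adapted} to $\Lambda$ if $\delta_i\le 1$ for all $i$, and there is an integer $\mu\ge 1$ such that each $\Lambda_i$ contains at least $e+2$ points of multiplicity $\ge\mu$ and
$$d-e\mu>\sum_{i,t}\max\{m_{i,t}-\mu,0\}.$$
\end{Def}

Let $V_j\subset\C^e$ be the space of vectors $(R(a_1),\dots,R(a_e))$, where $R$ is a polynomial of degree at most $j$. For the componentwise product $V_jV_l\subset V_{j+l}$, so
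$$A=\Big\{\sum_{j\ge 0}v_js^j\ \Big|\ v_j\in V_j\Big\}$$
is a subalgebra of $\C[[s]]^e$, closed in the $s$-adic topology. Note that $V_j=\C^e$ for $j\ge e-1$.

\begin{Teo}
\label{thm:lines}
If $\L$ is adapted to $\Lambda$, then it is ample and nonempty, and $h^1(\L)$ is the dimension of the space of tuples of polynomials $g_1,\dots,g_e\in\C[s]$ with
$$\deg g_i\le\delta_i\quad\text{and}\quad (g_1/Q_1,\dots,g_e/Q_e)\in A.$$
(If $\delta_i<0$, the first condition means $g_i=0$.)
\end{Teo}

The two ingredients are classical. One is the Horace method \cite{Hir}, applied to lines as in \cite{CHT}. The other is the description by residues of the relations among points on a plane curve, as in the Reiss relation and the Cayley--Bacharach theorem \cite[Ch.~5]{GH}. What matters here is that $\log Q_i$ is linear in the multiplicities, whereas the condition in theorem \ref{thm:lines} is a nonlinear polynomial condition on the coefficients of $\log Q_i$. We shall see that it is flexible enough to express any Diophantine equation.

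\section{Traces and residuals on concurrent lines}

Sections \ref{sec:res} and \ref{sec:trace} prove theorem \ref{thm:lines}. In sections \ref{sec:squares} and \ref{sec:five} we work out the two cases that will be needed.

\subsection{The residual system}
\label{sec:res}

Assume that $\L$ is adapted, and let $Z$ be its scheme of fat points. For $r\ge 0$ let $Z_r$ be the scheme with multiplicities $\max\{m_{i,t}-r,0\}$. Thus $Z_0=Z$, and $Z_{r+1}$ is the residual of $Z_r$ with respect to $\Lambda$.

\begin{Lem}
\label{lem:ample}
$\L$ is ample and nonempty.
\end{Lem}
\begin{proof}
Denoting strict transforms by a tilde, we have
$$L=\mu\tilde\Lambda+M+\sum_p\max\{\mu-m_p,0\}E_p,$$
where $M=(d-e\mu)H-\sum_p\max\{m_p-\mu,0\}E_p$. By definition \ref{def:adj}, $M-H$ is a sum of classes $H$ and $H-E_p$, so it is effective and nef. Hence $L-H$ is effective, and $L$ is positive on every irreducible curve other than the $\tilde\Lambda_i$ and the $E_p$. Moreover $L\cdot E_p=m_p>0$ and $L\cdot\tilde\Lambda_i=e-3-\delta_i>0$. Therefore $L$ is positive on all curves and $L^2\ge L\cdot H>0$, so the Nakai--Moishezon criterion applies.
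\end{proof}

\begin{Lem}
\label{lem:res}
Let $W=Z\cap\Lambda$. Then $h^1(\L)=h^1(\P^2,\I_W(d))$.
\end{Lem}
\begin{proof}
We first show, by descending induction, that
\begin{equation}
\label{eq:van}
H^1(\I_{Z_r}(d-er))=0\qquad\text{for }1\le r\le\mu.
\end{equation}
For $r=\mu$ the degree exceeds the sum of the multiplicities, and the vanishing is standard. For $1\le r<\mu$, pass from $Z_r$ to $Z_{r+1}$ by taking residuals with respect to $\Lambda_1,\dots,\Lambda_e$ in turn. At the $i$th step the degree is $d-er-(i-1)$, and the trace on $\Lambda_i$ has length at most $D_i-(e+2)r$. Since $D_i\le d-e+4$, the last term of the residual exact sequence is a line bundle on $\Lambda_i$ of degree at least
$$d-er-(e-1)-(d-e+4)+(e+2)r=2r-3\ge-1.$$
It has no $H^1$, and \eqref{eq:van} follows.

Now compare the exact sequences
\begin{gather*}
0\to\I_{Z_1}(d-e)\to\I_Z(d)\to\I_{W,\Lambda}(d)\to 0,\\
0\to\O_{\P^2}(d-e)\to\I_W(d)\to\I_{W,\Lambda}(d)\to 0.
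\end{gather*}
By \eqref{eq:van} and $d>e$, the two sheaves on the left have $H^1=H^2=0$. So the two in the middle have isomorphic $H^1$.
\end{proof}

\subsection{The trace}
\label{sec:trace}

\begin{proof}[Proof of theorem \ref{thm:lines}]
Put $P_i(y)=\prod_t(y-t)^{m_{i,t}}=y^{D_i}Q_i(1/y)$. By lemmas \ref{lem:ample} and \ref{lem:res}, it remains to count the linear forms on $\bigoplus_i\C[y]/(P_i)$ that vanish on the images of all monomials $x^uy^v$ with $u+v\le d$.

Every linear form on $\C[y]/(P_i)$ sends $f$ to the sum of the finite residues of $fq_i\,dy/P_i$, for a unique polynomial $q_i$ of degree less than $D_i$. If
$$q_i/P_i=\sum_{v\ge 0}c_{i,v}\,y^{-v-1}$$
is the expansion at infinity, this form sends $y^v$ to $c_{i,v}$. So the conditions are
\begin{equation}
\label{eq:cond}
\sum_{i=1}^e a_i^u\,c_{i,v}=0\qquad\text{for }u+v\le d.
\end{equation}
For $v\le d-e+1$ they say that $c_{i,v}=0$ for all $i$, by Vandermonde's determinant. This is equivalent to $\deg q_i\le D_i-(d-e+3)=\delta_i$, an inequality which also implies $\deg q_i<D_i$.

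Let $\gamma_i=\prod_{l\ne i}(a_i-a_l)^{-1}$. By Lagrange interpolation, $\sum_i\gamma_iR(a_i)=0$ whenever $\deg R\le e-2$. Counting dimensions, we see that for $v=d-e+2+j$ with $j\ge0$, the conditions \eqref{eq:cond} hold if and only if $(c_{i,v}/\gamma_i)_i\in V_j$.

Finally write $q_i=\gamma_i\,y^{\delta_i}g_i(1/y)$, with $\deg g_i\le\delta_i$. Setting $s=1/y$,
$$q_i/P_i=\gamma_i\,s^{d-e+3}\,g_i(s)/Q_i(s).$$
So $c_{i,d-e+2+j}/\gamma_i$ is the coefficient of $s^j$ in $g_i/Q_i$, and the remaining conditions say exactly that $(g_i/Q_i)_i\in A$.
\end{proof}

\subsection{A computation for squares}
\label{sec:squares}

Let $e=k+3$ with $k\ge 2$, and assume that $\L$ is adapted, with $\delta_i=1$ for $i\le k$ and $\delta_i=0$ for the last three lines. Define
$$p_{i,j}=\sum_t(m_{i,t}-m_{e,t})\,t^j,$$
where points that are not base points have multiplicity zero.

\begin{Pro}
\label{pro:squares}
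Assume moreover that $m_{e-2,t}=m_{e-1,t}=m_{e,t}$ for all $t$. Then:
\begin{enumerate}
\item $h^1(\L)\le 1$, and if $\L$ is irregular then $p_{i,2}=p_{i,1}^2$ for all $i\le k$;
\item if $p_{i,j}=p_{i,1}^j$ for all $i\le k$ and $1\le j\le e-2$, then $\L$ is irregular;
\item the system with the same degree and multiplicities at general points is regular.
\end{enumerate}
\end{Pro}
\begin{proof}
The tuple $(Q_e,\dots,Q_e)$ is a unit of $A$. So the condition of theorem \ref{thm:lines} is equivalent to $(g_iU_i)_i\in A$, where
$$U_i=Q_e/Q_i=\exp\sum_{j\ge 1}p_{i,j}\frac{s^j}{j}.$$
Suppose it holds. Then all $g_i$ have the same constant term $c$, and $g_iU_i=c$ for the last three indices. A vector of $V_1$ or $V_2$ with three zero entries is zero. Hence $g_iU_i\equiv c\pmod{s^3}$ for all $i$.

If $c=0$, this forces all $g_i$ to vanish, as their degrees are at most one. Thus $h^1(\L)\le1$. If $c=1$, write $g_i=1-x_is$ for $i\le k$. Taking logarithms gives $p_{i,1}=x_i$ and $p_{i,2}=x_i^2$, which proves the first claim.

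For the second, take $g_i=1-p_{i,1}s$ for $i\le k$ and $g_i=1$ otherwise. Then $g_iU_i\equiv1\pmod{s^{e-1}}$ for all $i$, so this tuple belongs to $A$.

For the third, by semicontinuity it is enough to find one position of the points where $h^1=0$. Translate the points on $\Lambda_e$ by $t\mapsto t+1$; the system is still adapted. Let $(g_i)$ be a solution for the new position, with constant term $c$. The coefficients of $s$ in the last three series $g_i/Q_i$ are $c\sigma$, $c\sigma$ and $c(\sigma+D_e)$, where $\sigma=\sum_t m_{e,t}t$. They are entries of a vector in $V_1$, so $c=0$. The coefficient of $s$ in $(g_i/Q_i)_i$ is then a vector of $V_1$ with three zero entries. Hence it vanishes, and so do all $g_i$.
\end{proof}

\subsection{A computation for five lines}
\label{sec:five}

Now let $e=5$, and let $a_1,\dots,a_5$ be the roots of $x^5-\theta$, with $\theta\ne0$. We identify $\C^5$ with $\C[x]/(x^5-\theta)$, so that $V_j$ is spanned by $1,x,\dots,x^j$. Consider the vectors of power sums
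$$\pi_j=\Big(\sum_t m_{i,t}\,t^j\Big)_{i=1,\dots,5}\in\C[x]/(x^5-\theta).$$

\begin{Pro}
\label{pro:five}
Assume that $\L$ is adapted, that $D_1=\dots=D_5=D$, and that
$$\pi_1=nx^3,\qquad \pi_2=ux^4+vx^3,\qquad \pi_3=wx^4$$
with $n,u,v,w\in\C$ and $n\ne0$. Then $\L$ is irregular if and only if $d=D+1$ and
\begin{equation}
\label{eq:five}
2nw=2n^4\theta+3uv.
\end{equation}
\end{Pro}
\begin{proof}
All $\delta_i$ are equal to $\delta=D-d+2\le 1$. Write the tuples of theorem \ref{thm:lines} as $g=c-zs$, with $c,z\in\C^5$. The condition is
$$\rho=(c-zs)\exp\sum_{j\ge1}\pi_j\frac{s^j}{j}\in A,$$
and it forces $c$ to be a scalar. If $\delta<0$ then $g=0$. If $\delta=0$ then $z=0$ and $cnx^3\in V_1$, so again $g=0$.

Let $\delta=1$, that is, $d=D+1$. If $c=0$ then $z\in V_1$ and $znx^3\in V_2$, whence $z=0$. So $\L$ is irregular if and only if there is a solution with $c=1$. Since $A$ is a closed subalgebra, $\rho\in A$ is then equivalent to $\log\rho\in A$, that is, to
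$$\pi_j-z^j\in V_j\qquad\text{for }j=1,2,3.$$
For $j=1$ this says that $z=nx^3+\alpha x+\beta$, with $\alpha,\beta\in\C$. Using $x^5=\theta$ we find
\begin{align*}
z^2&\equiv 2n\alpha\,x^4+2n\beta\,x^3 \pmod{V_2},\\
z^3&\equiv (n^3\theta+6n\alpha\beta)\,x^4 \pmod{V_3}.
\end{align*}
The condition for $j=2$ determines $\alpha=u/2n$ and $\beta=v/2n$, and the condition for $j=3$ becomes \eqref{eq:five}.
\end{proof}

\section{Proofs of theorems \ref{thm:ample} and \ref{thm:grid}}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: every recursively enumerable subset of $\Z$ is the projection to the first coordinate of the set of integer zeros of a polynomial with integer coefficients. Consequently, no algorithm decides whether such a polynomial has an integer zero.

As Skolem observed, introducing a new unknown for each partial product turns any Diophantine equation into a system of equations of degree at most two. Introducing also an unknown for $x+y$, and using $2xy=(x+y)^2-x^2-y^2$, one may further assume that the equations are affine-linear in the unknowns and their squares.

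\subsection{Surfaces over number fields}

\begin{proof}[Proof of theorem \ref{thm:ample}]
Consider a system of equations of degree at most two, with integer coefficients, in unknowns $\xi_1,\dots,\xi_r$. Setting $\xi_0=1$, write it as
\begin{equation}
\label{eq:system}
\sum_{i,l=0}^r b^{(h)}_{il}\,\xi_i\xi_l=0,\qquad h=1,\dots,N.
\end{equation}
We construct, effectively, a surface that has an irregular ample line bundle if and only if \eqref{eq:system} has an integer solution.

\emph{The field and the lattice.} Let $M=(r+1)^2+2$, $\theta=2^{1/M}$ and $a=2^{1/(5M)}$. By Eisenstein's criterion $K=\Q(\theta)$ has degree $M$ over $\Q$, and $K'=\Q(a)$ has degree $5$ over $K$.

Let $\Gamma$ be the group of integer vectors $\gamma=((\xi_i),(\eta_{il}))$, $0\le i,l\le r$, with $\sum b^{(h)}_{il}\eta_{il}=0$ for all $h$; here $\xi_0$ is a free coordinate. Let $\gamma_0\in\Gamma$ have $\xi_0=1$ and all other coordinates zero. Let $\gamma_1,\dots,\gamma_q$ be a basis of $\Gamma\cap\{\xi_0=0\}$ together with its negatives. Then
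\begin{equation}
\label{eq:onto}
\Big\{\sum_{j=0}^q m_j\gamma_j\ \Big|\ m_j\in\Z_{\ge 1}\Big\}=\Gamma\cap\{\xi_0\ge1\}.
\end{equation}
Define additive maps $\Gamma\to K$ by
\begin{gather*}
n=\xi_0,\qquad u=2\sum_{i=0}^r\xi_i\theta^{i+2},\qquad v=\sum_{l=0}^r\xi_l\theta^{(r+1)l},\\
w=\xi_0\theta+3\sum_{i,l=0}^r\eta_{il}\theta^{i+2+(r+1)l}.
\end{gather*}
The exponents $i+2+(r+1)l$ are distinct and lie between $2$ and $M-1$. Comparing coefficients in the basis $1,\theta,\dots,\theta^{M-1}$, equation \eqref{eq:five} says that $\xi_0^2=\xi_0^4$ and $\xi_0\eta_{il}=\xi_i\xi_l$ for all $i,l$. For $\xi_0\ge1$ this means $\xi_0=1$ and $\eta_{il}=\xi_i\xi_l$. Therefore \eqref{eq:five} has a solution in $\Gamma\cap\{\xi_0\ge1\}$ if and only if \eqref{eq:system} has an integer solution.

\emph{The points.} Choose distinct monic irreducible polynomials $F_0,\dots,F_q\in K'[y]$ of degree $7$, such that the first three power sums of the roots of $F_j$ are
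$$n(\gamma_j)a^3,\qquad u(\gamma_j)a^4+v(\gamma_j)a^3,\qquad w(\gamma_j)a^4.$$
By Newton's identities this prescribes only the coefficients of $y^6$, $y^5$ and $y^4$. By Hilbert's irreducibility theorem, infinitely many choices of the constant term give an irreducible polynomial. They can be found by search, because irreducibility over a number field is decidable.

Each $F_j$ defines a maximal ideal of $K[x,y]/(x^5-\theta)=K'[y]$, hence a closed point of $\P^2_K$. Over $\C$ it consists of seven points on each of the five lines $x=\sigma(a)$, namely the roots of $\sigma(F_j)$, where $\sigma$ runs over the $K$-embeddings $K'\to\C$. Let $X$ be the blow-up of these $q+1$ closed points, with exceptional divisors $E_0,\dots,E_q$.

\emph{The line bundles.} Every line bundle on $X$ has the form $L=dH-\sum m_jE_j$. Its ampleness and the dimensions of its cohomology groups can be read after base change to $\C$. Put $D=7\sum m_j$. If $L$ is ample, intersecting with the exceptional divisors and with the five lines gives
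\begin{equation}
\label{eq:amp}
m_j\ge1\quad\text{for all }j,\qquad d\ge D+1.
\end{equation}
Conversely, assume \eqref{eq:amp} and let $\mu=\max m_j$. Then each line contains $7=e+2$ points of multiplicity $\mu$, we have $d-5\mu>0$, and $\delta_i=D-d+2\le1$. So the system is adapted, and hence ample by theorem \ref{thm:lines}.

Thus every ample line bundle on $X$ satisfies the hypotheses of proposition \ref{pro:five}, where $n,u,v,w$ are the values at $\sum m_j\gamma_j$ and $n=m_0\ne 0$. By that proposition and \eqref{eq:onto}, there is an irregular one if and only if \eqref{eq:five} has a solution in $\Gamma\cap\{\xi_0\ge1\}$. We have seen that this happens if and only if \eqref{eq:system} has an integer solution.
\end{proof}

\subsection{The integer grid}

\begin{proof}[Proof of theorem \ref{thm:grid}]
Choose $k\ge2$ and a system $\Phi$ of affine-linear forms with integer coefficients such that
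$$S=\{x_1\ |\ x\in\Z^k,\ \Phi(x_1,\dots,x_k,x_1^2,\dots,x_k^2)=0\}.$$
Let $e=k+3$ and $a_i=i$. For systems based at $G_e$, the $p_{i,j}$ of section \ref{sec:squares} are integral linear forms in the multiplicities. Write $\mu=m_{e,0}$, let $\nu=p_{1,1}$, and define $\Pi$ by the following linear conditions:
\begin{enumerate}
\item $m_{i,t}\ge\mu\ge1$ for all $i,t$;
\item $m_{e-2,t}=m_{e-1,t}=m_{e,t}$ for all $t$;
\item $D_i=d-e+4$ for $i\le k$, and $D_e=d-e+3$;
\item $d-e\mu\ge 1+\sum_{i,t}(m_{i,t}-\mu)$;
\item $\Phi(p_{1,1},\dots,p_{k,1},p_{1,2},\dots,p_{k,2})=0$.
\end{enumerate}
Each line contains $e+2$ points of the grid, so every system in $\Pi$ is adapted and satisfies the hypotheses of proposition \ref{pro:squares}. This gives the first claim. It also shows that an irregular system in $\Pi$ has $p_{i,2}=p_{i,1}^2$ for all $i\le k$, and hence $\nu\in S$.

Conversely, let $x\in\Z^k$ satisfy $\Phi(x_1,\dots,x_k,x_1^2,\dots,x_k^2)=0$. For $i\le k$ and $1\le t\le e-1$ put
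$$n_{i,t}=\prod_{\substack{1\le l\le e-1\\ l\ne t}}\frac{x_i-l}{t-l}
=\binom{x_i-1}{t-1}\binom{e-1-x_i}{e-1-t}\in\Z,$$
and put $n_{i,t}=0$ in all other cases. By Lagrange interpolation,
\begin{equation}
\label{eq:mom}
\sum_t n_{i,t}\,t^j=x_i^j\qquad\text{for }i\le k,\ 0\le j\le e-2.
\end{equation}
Let $B=\max|n_{i,t}|$. For an integer $\mu\ge1$ define
$$m_{i,0}=\mu,\qquad m_{i,t}=\mu+B+n_{i,t}\quad(1\le t\le e+1),\qquad d=D_e+e-3.$$
Conditions 1 and 2 are clear, and condition 3 is the case $j=0$ of \eqref{eq:mom}. The other cases give $p_{i,j}=x_i^j$ for $1\le j\le e-2$, and in particular condition 5. The right side of condition 4 does not depend on $\mu$, whereas its left side is at least $2\mu$, so it holds for large $\mu$. The resulting system lies in $\Pi$ and has $\nu=x_1$, and it is irregular by the second claim of proposition \ref{pro:squares}.
\end{proof}

\end{document}
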